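# CL15 is undecidable, and computability logic is not axiomatizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of validity for the three basic recurrences of Japaridze's computability logic. The calculus CL15, which axiomatizes branching recurrence, is undecidable. The basic logics of parallel recurrence and of countable branching recurrence are $\Pi^1_1$-complete, so neither can be axiomatized. This answers all three open problems of the paper that introduced CL15. The first-order logic of branching recurrence is $\Pi^2_1$-complete, and an explicit sentence of it is valid if and only if the continuum hypothesis fails. In particular, the original language of computability logic has no effective sound and complete proof system.

## 1. Introduction

Computability logic (CoL) [3, 6] reads formulas as games between a machine and its environment. A formula is *uniformly valid* if one machine wins it under all interpretations, and *multiformly valid* if every interpretation has a winning machine. A central aim of the subject has been to axiomatize validity in ever larger languages. The main obstacle has been the recurrence operators, which make a resource reusable.

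We write $!$ for a recurrence and $?$ for its dual. There are three principal readings of $!$: *branching*, *countable branching* and *parallel*. The *basic logic* of a recurrence is the set of valid propositional formulas in $\neg,\wedge,\vee,!,?$.

**Previous results.** The valid $(\neg,\wedge,\vee)$-formulas are the substitution instances of binary tautologies [4], a class first isolated by Blass [1]. Large recurrence-free first-order fragments have been axiomatized [5]. Japaridze [8, 9] proved that the cirquent calculus CL15 is sound and complete for the basic logic of branching recurrence. He also showed that the three basic logics are distinct [7]. Xu and Liu [14, 15] proved his conjectures that the other two contain CL15.

Open Problems 6.2, 6.5 and 6.6 of [8] ask whether CL15 is decidable, and whether the other two basic logics are decidable or at least recursively enumerable. Spadoni [13] proposed a tentative proof that CL15 is decidable; Theorem 1 shows the opposite. I know of no earlier result showing that a propositional fragment of CoL is undecidable, or that any fragment is not recursively enumerable.

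**New results.** The following theorems hold for both uniform and multiform validity. Completeness refers to many-one reductions.

**Theorem 1.** *Provability in CL15 is $\Sigma^0_1$-complete. Under each of the three readings, validity is undecidable already for formulas $!U\to V$ with $U,V$ built from atoms by $\neg,\wedge,\vee$.*

By contrast, full propositional affine logic is decidable [11].

**Theorem 2.** *The basic logics of parallel recurrence and of countable branching recurrence are both $\Pi^1_1$-complete.*

A set of numbers is $\Pi^2_1$ if it is defined by a universal quantifier over sets of reals, followed by a formula of second-order arithmetic with a predicate for that set.

**Theorem 3.** *Validity is $\Pi^2_1$-complete for sentences built from elementary and general letters by $\neg,\wedge,\vee$, branching recurrence and the blind quantifiers $\forall,\exists$. There is an explicit such sentence which, provably in ZFC, is valid if and only if the continuum hypothesis fails.*

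This language is part of the original language of CoL [3]. So the valid sentences of CoL cannot be enumerated, or even defined in second-order arithmetic.

**Method.** A winning strategy yields a matching of literal occurrences, and this matching does not depend on the interpretation. The interpretation can therefore act as a secret challenge to the matching. We use different challenges to check different stacks of a program, which forces the matching to describe a computation. In the first-order case, a single matched pair can transmit a real number.

## 2. Strategies and wirings

### 2.1 Conventions

We use the games and machines of [8]. Its two machine models, HPM and EPM, win the same static games. In the EPM model, the environment moves only when the machine grants permission. The machine is $\top$ and the environment is $\bot$.

A run $\Upsilon$ is a *$\wp$-delay* of $\Gamma$ if each player makes the same sequence of moves in both, and every move of $\wp$ that follows a given move of its opponent in $\Gamma$ also does so in $\Upsilon$. Atoms denote *static* games: for either player $\wp$, passing to a $\wp$-delay preserves being $\wp$-legal and being $\wp$-won.

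A play of $!F$ consists of plays of $F$ in several *threads*, and $\top$ must win all of them. In $?F$ it must win at least one. Let $D\subseteq 2^\omega$ be the set of eventually zero sequences. Let $\bar n\in D$ be the binary expansion of $n$, least significant digit first.

- In the **branching** reading the threads are all $x\in2^\omega$. A move prefixed by a finite bitstring $w$ is made in all threads extending $w$.
- The **countable branching** reading has the same legal runs, but only threads in $D$ determine the winner. This is the simplified definition, equivalent to the original one by [14].
- In the **parallel** reading, $!F$ is $F\wedge F\wedge\cdots$. We call the $n$th conjunct the thread $\bar n$. Each move is made in one thread.

For first-order sentences we follow [3, 6]. The universe is $\mathbb N$. Elementary letters denote predicates, which are moveless games. A general letter $P$ denotes a family of static games $P^*(\vec a)$. Propositional atoms are general letters.

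A blind quantifier adds no moves: a run of $\forall z\,F(z)$ is won if it is won in every $F(a)$. Interpretations must make legal runs independent of blindly bound arguments. In our constructions all arguments of general atoms are distinct bound variables, so the games $P^*(\vec a)$ all have the same legal runs. We assume this in Lemma 6.

**Lemma 4.** *A sentence is uniformly valid if and only if it is multiformly valid.*

*Proof.* This is the usual diagonal argument; compare [9]. Suppose $F$ is not uniformly valid. List all EPMs as $\mathcal M_0,\mathcal M_1,\dots$, and take a new variable $z$. Let $e_c$ be the valuation sending $z$ to $c$ and all other variables to $0$.

The machine that ignores its own valuation and simulates $\mathcal M_c$ on $e_c$ fails for some interpretation and valuation. Freezing that valuation gives an interpretation $*_c$ whose atoms depend only on their arguments, and under which $\mathcal M_c$ fails on $e_c$. Let $*$ agree with $*_c$ whenever $z$ has value $c$. No $\mathcal M_c$ wins $F^*$. The converse is trivial. ∎

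From now on we simply say *valid*.

### 2.2 Wirings

Put $F$ in negation normal form. A **port** is an occurrence of a general literal, together with one thread for each $!$ or $?$ above it. It is an **input** if the literal is unnegated, and an **output** otherwise. For example, if $P\to Q$ is a hypothesis of $F$, then its $P$ is an input and its $Q$ is an output.

An **assignment** interprets the elementary letters and gives each port a value for its atom. This value is a truth value, or an $n$-ary relation on $\mathbb N$ for an $n$-ary letter. Different ports may receive different values. We evaluate $F$ classically, treating $!$ and $?$ as conjunction and disjunction over threads.

Each legal move has an *address*. It specifies a literal occurrence and, for each recurrence above it, a finite bitstring (a thread, in the parallel reading). The move is made in all ports that its address covers. A run consisting of such moves is legal exactly when all its projections to ports are legal. In the countable reading, this legality condition includes threads outside $D$.

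For a legal run $\Gamma$ and a port $\rho$, let $\Gamma_\rho$ be the resulting run of the atom. This is the projection to $\rho$, with the players interchanged if $\rho$ is an output. Directly from the definitions:

> **(∗)** $\top$ wins $\Gamma$ if and only if $F$ is true under the assignment that records, for each $\rho$ and each tuple of arguments, whether $\top$ wins $\Gamma_\rho$.

A **wiring** is a set of disjoint pairs, called *wires*, each consisting of an input and an output with the same letter. An assignment *respects* the wiring if the two ends of each wire have the same value. A wiring **proves** $F$ if $F$ is true under every assignment that respects it.

**Lemma 5.** *Every valid sentence is proved by some wiring.*

*Proof.* We use the enumeration games of [9]. In these games the legal moves are the numerals. The winner depends only on the *signature* of the run, that is, the pair consisting of the set of $\top$'s moves and the set of $\bot$'s moves. Such games are static.

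Let an HPM be a uniform solution of $F$. List all addresses, and let the environment play the numeral $j$ at the $j$th address at time $j$. The resulting run $\Gamma$ is legal under all enumeration interpretations, since otherwise the machine would lose.

Distinct ports receive distinct sets of environment moves. So any signature is that of $\Gamma_\rho$ for at most one input $\rho$ and at most one output $\rho$. Wire an input to an output when their letters and signatures agree.

Let $v$ respect this wiring. Declare a legal run of $P^*(\vec a)$ won by $\top$ exactly when it has the signature of $\Gamma_\rho$ for a $P$-port $\rho$ with $v(\rho)$ true at $\vec a$. Interpret the elementary letters as $v$ does. The assignment in (∗) is then $v$. Since the machine wins $\Gamma$, the sentence $F$ is true under $v$. ∎

For the converse we need wirings that a machine can implement. A **box** is a literal occurrence together with a finite bitstring $u_s$ for each recurrence $s$ above it. Two boxes are *disjoint* if their occurrences differ, or if their strings are incomparable in some coordinate.

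A **cable** consists of an input box, an output box with the same letter, and a bijection between some coordinates of the first and some coordinates of the second. It wires together the following ports of its two boxes:

- in an unpaired coordinate $s$, the thread is $u_s0^\omega$;
- in paired coordinates $s,s'$, the threads are $u_sx$ and $u'_{s'}x$, with the same arbitrary thread $x$ as their tail.

A cable with no paired coordinates is a single wire. A wiring is **effective** if it is the union of a recursively enumerable family of cables whose boxes are pairwise disjoint.

**Lemma 6.** *A sentence proved by an effective wiring is valid.*

*Proof.* We describe an EPM. It alternately grants permission and serves one end of one cable, serving each end infinitely often. To serve an end, it finds the oldest environment move that was made in wired ports at that end and has not yet been copied across this cable. If there is one, it repeats the move in the partners of those ports.

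In the parallel reading this takes one move. It also takes one move in the branching readings, as follows. Let $(w_s)$ be the address of the move, $(u_s)$ the box being served, and $(u'_{s'})$ the opposite box.

- If $s$ is paired with $s'$, use the string $u'_{s'}w$. Here $w$ is determined by $w_s=u_sw$, or is empty if $w_s$ is a prefix of $u_s$.
- If $s'$ is unpaired, use $u'_{s'}0^N$, where $N$ exceeds the length of every bitstring used so far. This padding is borrowed from [8].

In the countable reading we apply this description to all tails in $2^\omega$.

The boxes are disjoint. Hence the machine's moves in a wired port are exactly the copies, in order, of the environment's moves in its partner. Let $\Theta,\Theta'$ be the projections to two partner literals, and let $\neg\Theta'$ be $\Theta'$ with the players interchanged.

If all moves have been copied, then $\Theta$ is a $\top$-delay of $\neg\Theta'$. Indeed, suppose the environment's $n$th move in $\Theta'$ follows the machine's $k$th move there. Every copy follows its original, so the machine's $n$th move in $\Theta$ follows the environment's $k$th move there.

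Suppose the machine makes the first illegal move of the play. By the choice of $N$, every port covered by this move has the same position as some wired port covered by it. So the move is illegal in a wired port. Extend the position by the finitely many outstanding copies for this cable. Now the projection $\Theta$ to that port is $\top$-illegal. By staticness $\neg\Theta'$ is $\top$-illegal, so $\Theta'$ is $\bot$-illegal. This is impossible, since all environment moves occurred in the legal part of the play.

We may therefore assume that the whole run is legal. By staticness, for each wire and each tuple of arguments, the machine wins at least one of the two literals. Modify the assignment in (∗) by giving each wired output the value of its input. This can only change literals from true to false. The new assignment respects the wiring, so it makes $F$ true. By monotonicity the original assignment does too. ∎

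### 2.3 Modes

Fix a finite set $M$ of **modes**. We temporarily allow formulas to contain tests $[J]$ for $J\subseteq M$, and write $[m]$ for $[\{m\}]$. In mode $m$, the test $[J]$ is true exactly when $m\in J$. We identify $\neg[J]$ with $[M\setminus J]$, and simplify away $[\varnothing]$ and $[M]$. Each test will lie under at most one recurrence. A wiring *proves* a formula with tests if it proves it in every mode.

Take new atoms $C_m$. Obtain $F'$ from the negation normal form of $F$ by replacing each $[J]$ with $\bigvee_{m\in J}C_m$. Put

$$F^\circ=\Big(\bigvee_{m\in M}{!C_m}\Big)\to F'.$$

**Lemma 7.** *If $F^\circ$ is valid, some wiring proves $F$. If an effective wiring proves $F$, then $F^\circ$ is valid.*

*Proof.* For the first claim, take a wiring from Lemma 5 and discard its $C$-wires. Given a mode $m$, make all $C_m$-ports true and all other $C$-ports false. Then $F^\circ$ has the value of $F$ in mode $m$.

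For the second claim, connect the $s$th occurrence of $C_m$ in $F'$ to the box $1^s0$ of the hypothesis $!C_m$. Pair their coordinates if the occurrence lies under a recurrence. If the antecedent of $F^\circ$ is true, then for some $m$ all $C_m$-inputs are true. Each replaced test is then at least as true as it is in mode $m$, so $F'$ is true. Apply Lemma 6. ∎

## 3. Forcing a wiring to be a computation

A *program* has stacks $1,\dots,k$ over a finite alphabet, finitely many states, an initial state $q_0$, and finitely many instructions $(q,\mathrm{op},q')$. The stack operations are $\mathrm{push}_i\gamma$, $\mathrm{pop}_i\gamma$ and $\mathrm{empty}_i$. Two further kinds of operation, $\mathrm{read}\,\ell$ and $\mathrm{emit}_d$, leave the stacks unchanged and are needed only in Section 5.

A *computation* is a sequence of instructions with matching states, beginning in $q_0$ with empty stacks. Each $\mathrm{pop}_i\gamma$ must find $\gamma$ on top of stack $i$, and each $\mathrm{empty}_i$ must find stack $i$ empty.

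The modes are the *stack modes* $1,\dots,k$ and a possibly empty set $\Delta$ of *data modes*. Write $\Delta_i=\Delta\cup\{i\}$. Each state has its own atom. To an instruction $\iota$ whose two states have atoms $Q,Q'$ we associate the following formula $E_\iota$.

| Operation | $E_\iota$ |
|---|---|
| $\mathrm{push}_i\gamma$ | $Q\to\big(Q'\vee([i]\wedge A_i)\big)\wedge B_{i\gamma}$ |
| $\mathrm{pop}_i\gamma$ | $(Q\vee A_i)\wedge([\Delta_i]\to B_{i\gamma})\to Q'$ |
| $\mathrm{empty}_i$ | $(Q\vee[\Delta])\wedge([\Delta_i]\to Z_i)\to Q'\wedge Z_i\wedge G_i$ |
| $\mathrm{read}\,\ell$ | $Q\wedge([\Delta]\to\ell)\to Q'$ |
| $\mathrm{emit}_d$, $d\in\Delta$ | $Q\to Q'\wedge G_d$ |

Here $\ell$ is a literal in an *outer letter*, meaning a letter different from all the others in the table. For a program $\Pi$ whose initial state has atom $Q_0$, put

$$H_\Pi=(Q_0\wedge Z_1\wedge\dots\wedge Z_k)\wedge\bigwedge_\iota{!E_\iota}.$$

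We always use $H_\Pi$ as a hypothesis. Its first conjunct is the **start**. A **gate** is one thread of some $!E_\iota$.

### 3.1 From computations to wirings

The *natural wiring* of a computation represents step $t$ by the gate of its instruction in thread $1^t0^\omega$. It has three kinds of wire.

- The state wires run from the start through these gates in order.
- The $A$- and $B$-outputs of each push go to the pop that removes the pushed symbol.
- The $Z_i$-wires run from the start through the successive $\mathrm{empty}_i$ gates.

The boxes $1^t0$ are disjoint, so a computable computation has an effective natural wiring.

**Lemma 8.** *Suppose an assignment respects the natural wiring and, in stack mode $i$, satisfies the start and the gates of the computation. Then every $\mathrm{empty}_i$ gate of the computation has a true premise.*

*Proof.* A gate that does not operate on stack $i$ passes truth from its state input to its state output. We claim the same for the segment from a $\mathrm{push}_i$ to its matching pop, by induction on its length.

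If the state input of the push is true, then its $B$-output is true, and so is its $A$-output or its state output. In the latter case the state input of the pop is true, by the induction hypothesis. In both cases the premise of the pop is true. This proves the claim.

The operations on stack $i$ are well bracketed before the first $\mathrm{empty}_i$ and between consecutive ones. The lemma follows by induction along the $Z_i$-wires. ∎

### 3.2 From wirings to computations

Now fix an arbitrary wiring. Follow the state wires from the start for as long as they lead to gates. This gives a finite or infinite sequence $g_0,g_1,\dots$, the **spine**. Its gates are distinct, because each gate has only one state input. We order them by their positions.

For a stack mode $i$, define an assignment $v_i$ as follows. All outer ports are true. The other true ports are generated inductively by three rules.

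1. The outputs of the start are true.
2. An input wired to a true output is true.
3. A gate **fires** when its premise is true. All its outputs other than an $A$-output then become true.

For a $\mathrm{push}_i$ gate $p$ on the spine, define $v_{i,p}$ in the same way, with one exception: when $p$ fires, its $A$-output becomes true instead of its state output. All these assignments respect the wiring and satisfy $H_\Pi$ in mode $i$.

**Lemma 9.** *Only spine gates fire in $v_i$. If $g_t$ fires in $v_i$, then among $g_0,\dots,g_t$:*

1. *each $\mathrm{pop}_i$ gate has its $B$-input wired to an earlier $\mathrm{push}_i$ gate of the spine;*
2. *each $\mathrm{empty}_i$ gate has its $Z_i$-input wired to the preceding $\mathrm{empty}_i$ gate of the spine, or to the start if there is none.*

*Proof.* No $A$-port is true in $v_i$, so a gate fires only after its state input has become true. Thus only spine gates fire, and they fire in order. In mode $i$ the indicated $B$- and $Z_i$-inputs are needed for firing, so they come from the start or from earlier spine gates. Each $Z_i$-output has at most one wire, and so (2) follows by induction. ∎

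**Lemma 10.** *Let $g_t$ be an $\mathrm{empty}_i$ gate that fires in $v_i$ and in every $v_{i,p}$. Then the operations on stack $i$ in $g_0,\dots,g_t$ are legal. Moreover, the $B$-input of each of these pops is wired to its matching push.*

*Proof.* In this proof, pushes and pops are those on stack $i$ before $g_t$. By Lemma 9(2), every $\mathrm{empty}_i$ gate up to $g_t$ fires in every $v_{i,p}$. These gates divide this part of the spine into *blocks*.

Let $p$ be a push, and let $e$ be the $\mathrm{empty}_i$ gate ending its block. In $v_{i,p}$ the state output of $p$ is false, and the only $A$-output that can be true is that of $p$. A gate whose state input is false cannot fire unless it receives this $A$-wire. Since $e$ fires, the wire leads to a pop $a(p)$ on the spine with $p<a(p)<e$. The same observation gives:

> **(†)** In $v_{i,p}$, no gate strictly between $p$ and $a(p)$ fires, and every gate from $a(p)$ to $e$ fires.

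The map $a$ is injective, so each block has at least as many pops as pushes. By Lemma 9(1), each initial segment has at most as many pops as pushes. Hence the two numbers are equal in every block.

By induction on blocks, the $B$-wires therefore define a bijection $b$ from the pushes of each block to its pops, with $b(p)>p$. In particular each block is well bracketed. Let $\mu(p)$ be the pop matching $p$ in this bracketing.

Suppose $p'$ is a push with $p<p'<a(p)$. By (†), $p'$ does not fire in $v_{i,p}$, so neither does $b(p')$. Since $b(p')<e$, a second use of (†) gives

$$p<p'<a(p)\quad\Longrightarrow\quad p'<b(p')<a(p).\tag{‡}$$

Thus the open interval from $p$ to $a(p)$ contains at least as many pops as pushes. The stack just after $a(p)$ is therefore no higher than just before $p$, so $a(p)\ge\mu(p)$. Both $a$ and $\mu$ are bijections onto the same finite set of positions. Hence $a=\mu$.

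Now (‡) shows that $b$ maps the pushes strictly between $p$ and $\mu(p)$ onto the equally many pops in that interval. So $b(p)\ge\mu(p)$ for all $p$, and hence $b=\mu$. Finally, both ends of a $B$-wire have the same letter $B_{i\gamma}$, so each pop finds the correct symbol. ∎

## 4. Proof of Theorem 1

The halting problem for two-stack programs is $\Sigma^0_1$-complete. Let $\Pi$ be such a program, with modes $1,2$ and no data modes. We may assume that it clears its stacks before halting. We may also assume that its halting state has no outgoing instructions, and that every path in the state graph from $q_0$ to that state ends with $\mathrm{empty}_1,\mathrm{empty}_2$. Let $Q_h$ be the atom of the halting state, and put $F=(H_\Pi\to Q_h)$.

Suppose $\Pi$ halts. Take the natural wiring of a halting computation, and connect its last state output to the conclusion $Q_h$. This wiring proves $F$ by Lemma 8. In mode $1$ we also use that the final $\mathrm{empty}_2$ gate passes truth.

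Conversely, suppose a wiring proves $F$. The conclusion $Q_h$ is then true in all $v_i$ and $v_{i,p}$. By Lemma 9 it is wired to a spine gate, which must be the last one. The last two gates of the spine are $\mathrm{empty}_1$ and $\mathrm{empty}_2$. The last fires in all these assignments, and it needs its state input, so the preceding one fires too. By Lemma 10 for $i=1,2$, the spine is a halting computation.

By Lemma 7, $F^\circ$ is valid if and only if $\Pi$ halts, under each reading. CL15 is recursively enumerable, and it proves exactly the formulas valid in the branching reading [8, Theorem 6.1; 9]. So it is $\Sigma^0_1$-complete.

To obtain the form $!U\to V$, replace the antecedent ${!C_1}\vee{!C_2}$ of $F^\circ$ by

$$(C_1\vee C_2)\wedge{!(C_1\to C_1\wedge C_1)}\wedge{!(C_2\to C_2\wedge C_2)}.$$

The first half of the proof of Lemma 7 is unchanged. For the second half, a halting computation uses only finitely many gates, and their $C$-inputs can be supplied by finite trees of the new copying gates.

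Now let $U$ be the conjunction of all the formulas under $!$. Let $V$ say that the start and $C_1\vee C_2$ together imply $Q_h$. This regrouping changes neither the ports nor the truth value under any assignment. So $!U\to V$ is valid if and only if $\Pi$ halts. ∎

By Lemmas 5 and 6 and propositional compactness, $!U\to V$ is valid exactly when $U\wedge\dots\wedge U\to V$ is valid for some number of conjuncts. Thus consequence from a reusable hypothesis is undecidable even in the logic of binary tautologies.

## 5. Proof of Theorem 2

In this section the reading is parallel or countable branching, so the set of threads is $D$.

It is $\Pi^1_1$-complete to decide whether a primitive recursive tree $\mathcal T\subseteq\mathbb N^{<\omega}$ is well-founded. Call a nonempty finite set $\{n_0<\dots<n_{r-1}\}$ **dead** if no $\tau\in\mathcal T$ of length $r$ satisfies $\tau(j)\le n_j$ for all $j<r$. This property is decidable. We use two facts.

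- If $\mathcal T$ is well-founded, every infinite set has a dead initial segment, by König's lemma.
- If $f$ is an infinite branch and $n_0<n_1<\cdots$ satisfy $n_j\ge f(j)$, then $\{n_0,n_1,\dots\}$ has no dead subset.

### 5.1 The formula

There are three data modes: $\mathsf{same}$, $\mathsf{next}$ and $\mathsf{tree}$. To each we attach a condition on Boolean variables $I_n,O_n$, where $n\in\mathbb N$.

- $K_{\mathsf{same}}$: $I_n\to O_n$ holds for all $n$.
- $K_{\mathsf{next}}$: $I_n\to O_{n+1}$ holds for all $n$.
- $K_{\mathsf{tree}}$: for some dead set $N$, all $O_n$ with $n\in N$ are true.

For each data mode $d$ and each $r\in\mathbb N$, we define a *row* $R(d,r)$. It is a family of finite sets of literals from the sequence

$$\neg I_0,\ O_0,\ \neg I_1,\ O_1,\ \dots\tag{1}$$

The row $R(\mathsf{same},r)$ consists of the sets that choose one literal from each pair $\{\neg I_n,O_n\}$ with $n\le r$. The row $R(\mathsf{next},r)$ is defined likewise from the pairs $\{\neg I_n,O_{n+1}\}$. Each row $R(\mathsf{tree},r)$ consists of all sets $\{O_n:n\in N\}$ with $N$ dead. Call a set *true* if all its literals are true. Then:

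> **(R)** If $K_d$ holds, every row $R(d,r)$ contains a true set. If $K_d$ fails, there are only finitely many pairs $(r,S)$ with $S\in R(d,r)$ true.

We next build a program that evaluates these sets. Attach to a computation an *accumulator* bit, initially true, and a *hidden bit* for each symbol on a stack. These bits do not influence the computation. They evolve as follows.

- A push stores the accumulator as the hidden bit of the new symbol.
- A pop replaces the accumulator by its conjunction with the hidden bit removed.
- A read replaces the accumulator by its conjunction with the literal read.
- An emptiness test resets the accumulator to true.
- An emit reports the accumulator.

The deterministic program $\Pi$ has six stacks. Stack 6 is always empty, so $\mathrm{empty}_6$ serves as a *reset*. A *transfer* consists of a reset, a pop from one stack and a push of the same symbol onto another; it preserves the hidden bit. Stacks 4 and 5 simulate a Turing machine that directs the work. Its operations are inserted only immediately before resets.

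The program enumerates without repetition all triples $(d,r,S)$ with $S\in R(d,r)$. For each triple it does the following.

1. Read further literals of (1), in order, until all those in $S$ have been read. Store each by a reset, a read and a $\mathrm{push}_1$. For $\neg I_n$ use the operation $\mathrm{read}\,\neg I$, and for $O_n$ use $\mathrm{read}\,O^{n\bmod 2}$. Here $I,O^0,O^1$ are outer letters.
2. Reset and push a marker onto stack 3. Transfer stack 1 to stack 2, executing an additional $\mathrm{push}_3$ immediately after the transfer of each literal in $S$. Then transfer everything back.
3. Reset, pop stack 3 down to and including the marker, and execute $\mathrm{emit}_d$.
4. For $i=1,2,4,5$, transfer stack $i$ to stack 3 and test $\mathrm{empty}_i$. Then transfer it back and test $\mathrm{empty}_3$.

The program is computable from an index of $\mathcal T$, and it has exactly one infinite computation. This computation reads each literal of (1) once and tests each stack infinitely often. The emit for $(d,r,S)$ reports whether $S$ is true.

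Take two more outer letters $L,T$. For $c=0,1$ put

$$\mathrm{Cell}^c=\big(([\mathsf{tree}]\wedge L)\vee{?I}\vee([\mathsf{next}]\wedge T)\big)\to T\wedge{!O^c}.$$

A *cell of colour $c$* is a thread of $!\mathrm{Cell}^c$. With $M$ the set of all nine modes, our formula is

$$F_{\mathcal T}=\big(H_\Pi\wedge{!?L}\wedge{!\mathrm{Cell}^0}\wedge{!\mathrm{Cell}^1}\big)\to\bigvee_{m\in M}\big([m]\wedge{!?G_m}\big).$$

The intention is that $!?L$ makes infinitely many cells fire in mode $\mathsf{tree}$. The other two data modes will prevent a wiring from gaining anything by attaching several $O_n$ to one cell.

### 5.2 If $\mathcal T$ is well-founded, an effective wiring proves $F_{\mathcal T}$

Begin with the natural wiring of the infinite computation. Regard $I_n$ and $O_n$ as the outer ports of the corresponding read gates. Let $h_{2n+c}$ be the cell of colour $c$ in thread $\bar n$. Add the following wires.

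- Connect the $T$-output of $h_n$ to the $T$-input of $h_{n+1}$. From colour 0 to colour 1 this is the cable $x\mapsto x$. From colour 1 to colour 0 it is binary increment, the family of cables $1^r0x\mapsto0^r1x$.
- Connect the port of $!?L$ with threads $(1^r0^\omega,x)$ to the $L$-input of the cell of colour 0 in thread $1^r0x$. This is one cable for each $r$.
- Connect $I_n$ and $O_n$ to the corresponding ports of $h_n$ with inner thread $1^n0^\omega$.
- If step $t$ is the $r$th $\mathrm{empty}_i$, counting from zero, connect its $G_i$-output to the port of $!?G_i$ with threads $(\bar r,1^t0^\omega)$. If step $t$ is the emit for $(d,r,S)$, do the same with $G_d$.

In the last two items, the inner coordinates make the boxes disjoint. So the wiring is effective.

Take an assignment that respects this wiring and satisfies the hypotheses. In stack mode $i$, Lemma 8 makes $!?G_i$ true.

In a data mode $d$, the condition $K_d$ holds. For $\mathsf{same}$ and $\mathsf{next}$ this follows directly from the cells $h_n$ and $h_{n+1}$. In mode $\mathsf{tree}$, the hypothesis $!?L$ gives infinitely many cells a true $L$-input. So infinitely many $O_n$ are true, and their indices include a dead set.

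By the table in Section 3 and induction on steps, a state wire is true whenever the corresponding accumulator value is true. Likewise, a $B$-wire is true whenever its hidden bit is true, and all $Z$-wires are true. By (R), $!?G_d$ is true.

### 5.3 If $\mathcal T$ has an infinite branch, no wiring proves $F_{\mathcal T}$

Let $f$ be an infinite branch, and suppose some wiring proves $F_{\mathcal T}$.

**The spine is the intended computation.** Fix a stack mode $i$. The assignments $v_i$ and $v_{i,p}$ satisfy all the hypotheses, since all outer ports are true. So they satisfy $!?G_i$. In each of them, therefore, infinitely many $\mathrm{empty}_i$ gates fire.

By Lemma 9, the spine contains infinitely many $\mathrm{empty}_i$ gates. The $Z_i$-wires run from the start through all of them in order. Thus no $Z_i$-output of the start or the spine is wired to a gate off the spine. By induction on the firing process, no $\mathrm{empty}_i$ gate off the spine fires in any $v_{i,p}$.

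Hence infinitely many of the spine's $\mathrm{empty}_i$ gates fire in each of these assignments. Each needs the preceding one, so all of them fire. Lemma 10, applied to every $i$, shows that the spine is the infinite computation of $\Pi$ and that its $B$-wires are the natural ones. Let $I_n,O_n$ again denote the outer ports of its read gates.

**The conditions $K_d$ are forced.** Fix a data mode $d$. Take any values for the outer ports that respect the wiring and satisfy $!?L$ and all cells. We claim that they satisfy $K_d$.

Extend them by the three inductive rules of Section 3.2, now in mode $d$. All hypotheses then hold, so $!?G_d$ is true. No gate off the spine fires. Indeed, such a gate needs a true state input or a true $Z$-input, and these can only be wired to other gates off the spine.

On the spine, the state wires carry exactly the accumulator values, and the $B$-wires carry exactly the hidden bits. If $K_d$ failed, (R) would leave only finitely many true $G_d$-ports, and $!?G_d$ would be false. This proves the claim.

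We apply the claim in each data mode. Each time we specify the true $L$- and $I$-outputs, and then let cells fire inductively. This determines the other outer ports and satisfies every cell.

**Mode $\mathsf{same}$.** Make all $L$-outputs true, and make $I_n$ the only true $I$-output. Only the cell wired to $I_n$ can fire. Since $O_n$ must be true, $I_n$ and $O_n$ are wired to one and the same cell $h_n$. Its colour is $n\bmod2$.

**Mode $\mathsf{next}$.** Use the same $L$- and $I$-outputs. The firing cells are now those reachable from $h_n$ along $T$-wires. So $h_{n+1}$ is reachable from $h_n$, and the path is nonempty because their colours differ.

Each cell has at most one $T$-successor. If some cell occurs twice in the sequence $(h_n)$, it therefore lies on a cycle that contains all later terms. Thus either the $h_n$ are pairwise distinct, or there are only finitely many of them.

**Mode $\mathsf{tree}$.** Make all $I$-outputs false. Go through the countably many outer threads of $!?L$, and make one $L$-output true in each, as follows.

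If the thread has an output that is not wired to any $h_n$, choose that output. Otherwise its outputs are wired to infinitely many of the $h_n$, and so the $h_n$ are pairwise distinct. For the $j$th thread of this second kind, counting from zero, choose an output wired to some $h_{n_j}$ with $n_j\ge f(j)$ and $n_j$ larger than all earlier choices.

Then $!?L$ holds, and the true $O_n$ are exactly the $O_{n_j}$. Their indices contain no dead set. So $K_{\mathsf{tree}}$ fails, contradicting the claim.

By Lemma 7, $F_{\mathcal T}^\circ$ is valid if and only if $\mathcal T$ is well-founded. This proves $\Pi^1_1$-hardness in both readings.

### 5.4 The upper bound

It suffices to show that "the HPM $\mathcal M$ is not a uniform solution of $F$" is $\Sigma^1_1$. The only difficulty is the quantifier over static games, which are not coded by reals.

The legal runs of a game are determined by its set of finite legal positions, and this set is a real. The requirement that $\wp$-delays preserve $\wp$-legality is arithmetical in that real, because it is enough to check finite runs. To see this, suppose $\Upsilon$ is a $\wp$-illegal $\wp$-delay of a $\wp$-legal run $\Gamma$. Take a finite prefix of $\Gamma$ containing all the moves of the shortest illegal prefix of $\Upsilon$. Restrict $\Upsilon$ to the moves of this prefix of $\Gamma$. The two finite runs are again a counterexample.

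We claim that $\mathcal M$ fails exactly when there exist a valuation, a computation branch spelling a run $\Gamma$, and sets of legal positions for the atoms satisfying the requirement above, such that one of the following holds.

1. $\Gamma$ is $\top$-illegal.
2. $\Gamma$ is legal, and $F$ is false under some assignment $v$ with the following property. Whenever ports $\rho,\rho'$ have the same letter, $v(\rho)$ is true, and $\Gamma_{\rho'}$ is a $\top$-delay of $\Gamma_\rho$, then $v(\rho')$ is true.

Necessity follows from (∗). For sufficiency, we define the game $P^*$. Let $\top$ win its $\bot$-illegal runs and, in case 2, the $\top$-delays of the runs $\Gamma_\rho$ for true $P$-ports $\rho$. Let $\bot$ win all other runs.

Note that $\Upsilon$ is a $\top$-delay of $\Theta$ exactly when $\Theta$ is a $\bot$-delay of $\Upsilon$. It follows that the set of $\top$-won runs is closed under $\top$-delays, and that its complement is closed under $\bot$-delays. The set contains no $\top$-illegal run. So $P^*$ is a static game. In case 2 the assignment in (∗) is $v$. In both cases $\mathcal M$ loses $\Gamma$.

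There are only countably many ports. So all the witnesses above are reals, and the conditions on them are arithmetical. Thus failure is $\Sigma^1_1$, and validity is $\Pi^1_1$. ∎

## 6. Proof of Theorem 3

Now $!$ is branching recurrence. A *real* is an element of $2^\omega$.

**Upper bound.** An interpretation of a sentence is coded by a set of reals. So is the table of legal and won runs for all its subformulas and valuations. The admissibility of the interpretation, the correctness of the table, and the existence of a winning machine are expressible in second-order arithmetic relative to these sets. So multiform validity is $\Pi^2_1$.

**A normal form.** Every $\Pi^2_1$ statement is effectively equivalent to one of the form

$$\forall f:2^\omega\to2^\omega\ \ \exists x_1\dots x_k\ \ \theta\big(x_1,f(x_1),\dots,x_k,f(x_k)\big),\tag{2}$$

with $\theta$ arithmetical. To see this, take its negation, code numbers by reals, and replace the set variable by its characteristic function. Skolemize, using the axiom of choice. Merge all the resulting functions into one unary function $f$ by a computable tupling of reals. Finally, remove nested terms by introducing further universally quantified variables. Negating the result gives (2).

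We construct a sentence $\Phi_\theta$ that is valid if and only if (2) holds.

### 6.1 The sentence

Use elementary letters for equality, order, and the graphs of the arithmetical operations. Let $\mathrm{Ax}$ say that equality is a congruence and that the quotient satisfies $\mathrm{PA}^-$, the finite theory of nonnegative parts of discretely ordered rings. Every model of $\mathrm{PA}^-$ has $\mathbb N$ as an initial segment. We use arithmetical terms as abbreviations inside elementary subformulas.

There are two general letters, a binary $X$ and a ternary $Y$. Below, a general atom $P(\vec z)$ abbreviates $\forall\vec z\,'(\vec z\,'=\vec z\to P(\vec z\,'))$. This expression has one occurrence of $P$ and respects the congruence. So under any assignment satisfying $\mathrm{Ax}$, we may reason in the quotient, which is a **countable** model of $\mathrm{PA}^-$.

For $b=0,1$ put

$$\mathrm{Cons}_b=\forall i\,\forall c\,\Big(\big((i=0\wedge c=b)\vee\exists j\,(i=j+1\wedge X(j,c))\big)\to X(i,c)\Big).$$

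This hypothesis prefixes the bit $b$ to the sequence carried by its input. Writing $!^k$ for $k$ successive recurrences, put

$$\mathrm{Ask}=\forall i\,\forall b\,\Big(X(i,b)\to\exists c\,\big(c\le1\wedge{!^k}\,Y(i,b,c)\big)\Big).$$

Let $\mathrm{bit}(u,i,b)$ be an arithmetical formula saying, in $\mathbb N$, that the $i$th binary digit of $u$ is $b$. We choose it in the form $(b=1\wedge\beta(u,i))\vee(b=0\wedge\neg\beta(u,i))$, so that it holds for exactly one $b$ in every model. Put

$$\mathrm{Diag}=\exists z\,\forall u\,\exists i\,\exists b\,\big(i<z\wedge X(i,b)\wedge\neg\mathrm{bit}(u,i,b)\big).$$

Write $\theta(x_1,y_1,\dots,x_k,y_k)$ as $\mathsf Q_1n_1\dots\mathsf Q_mn_m\,\varphi$, where $\varphi$ is quantifier-free and the reals occur only in terms $x_j(n_l)$ and $y_j(n_l)$. Obtain $\varphi'$ by replacing these terms with new variables $b_{jl}$ and $c_{jl}$. Let $\mathrm{Test}$ be

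$$\mathsf Q_1n_1\dots\mathsf Q_mn_m\,\exists\vec b\,\exists\vec c\ \Big(\varphi'\wedge\bigwedge_{j=1}^k\forall i\,\forall b\,\forall c\,\Big(\bigvee_{l=1}^m(i,b,c)=(n_l,b_{jl},c_{jl})\to Y(i,b,c)\Big)\Big).$$

This formula has exactly $k$ occurrences of $Y$, all positive. Define

$$\mathrm{gr}(x,y)=\{(i,x(i),y(i)):i\in\mathbb N\}.$$

In the standard model, if the $j$th occurrence of $Y$ has value $\mathrm{gr}(x_j,y_j)$ for each $j$, then $\mathrm{Test}$ is equivalent to $\theta(x_1,y_1,\dots,x_k,y_k)$.

The required sentence is

$$\Phi_\theta=\big(\mathrm{Ax}\wedge{!\mathrm{Cons}_0}\wedge{!\mathrm{Cons}_1}\wedge{!\mathrm{Ask}}\big)\to{?\mathrm{Diag}}\vee{?^k\,\mathrm{Test}}.$$

### 6.2 If (2) fails, $\Phi_\theta$ is not valid

Let $f$ be a counterexample to (2), and take any wiring. Interpret the elementary letters by standard arithmetic.

Give the $X$-ports the least values that respect the wiring and satisfy all threads of $!\mathrm{Cons}_0$ and $!\mathrm{Cons}_1$. Each value is the graph of a partial function from $\mathbb N$ to $\{0,1\}$. Indeed, each input has at most one source, and this property is preserved by prefixing a bit and by increasing unions.

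For each thread of $!\mathrm{Ask}$, extend the value of its $X$-input to a total real $x$. Give all its $Y$-outputs, and their partners, the value $\mathrm{gr}(x,f(x))$. Give unwired $Y$-inputs the value $\mathrm{gr}(0^\omega,f(0^\omega))$. All hypotheses are now true.

Every thread of $?\mathrm{Diag}$ is false, since any finitely many consistently prescribed bits are digits of some number $u$. Every thread of $?^k\mathrm{Test}$ is false by the choice of $f$. So no wiring proves $\Phi_\theta$, and Lemma 5 applies.

### 6.3 If (2) holds, $\Phi_\theta$ is valid

For $e\in\{0,1\}$, $n\in\mathbb N$ and $x\in2^\omega$, let $g(e,n,x)$ be the thread $e1^n0x$ of $!\mathrm{Cons}_{x(n)}$. Make the following connections.

- Wire the input of $g(e,n,x)$ to the output of $g(e,n+1,x)$. This is one cable for each $e$, each $n$ and each possible prefix of $x$ of length $n+2$.
- Wire the output of $g(0,0,x)$ to the $X$-input in thread $x$ of $?\mathrm{Diag}$. Wire the output of $g(1,0,x)$ to the $X$-input in thread $x$ of $!\mathrm{Ask}$. Each of these needs two cables, according to the value of $x(0)$.
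- Wire the $j$th $Y$-input in threads $(x_1,\dots,x_k)$ of $?^k\mathrm{Test}$ to a $Y$-output in thread $x_j$ of $!\mathrm{Ask}$. Choose the output whose $k$ inner threads are $1^j0^\omega$ followed by the $x_l$ with $l\ne j$. This is one cable for each $j$.

The boxes are disjoint, so the wiring is effective. Take an assignment that respects it and satisfies the hypotheses.

By induction on the standard number $i$, simultaneously for all $n$, the output of $g(e,n,x)$ contains $(i,x(n+i))$. Hence the $X$-inputs in thread $x$ of $?\mathrm{Diag}$ and of $!\mathrm{Ask}$ contain the graph of $x$.

Suppose the model is nonstandard, and let $z$ be a nonstandard element. Each element $u$ determines a real by its digits at the standard positions. The model is countable, so some real $x$ differs from all of these. Thread $x$ of $?\mathrm{Diag}$ is then true, with witness $z$. This use of countability is in the spirit of Rabin [12].

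Suppose the model is standard. For each real $x$ and each $i$, let $f(x)(i)$ be the least witness $c$ that thread $x$ of $!\mathrm{Ask}$ provides for $(i,x(i))$. Every $Y$-output of that thread contains $\mathrm{gr}(x,f(x))$. Choose $x_1,\dots,x_k$ for this $f$ by (2). By monotonicity, $\mathrm{Test}$ is true in threads $(x_1,\dots,x_k)$.

So the wiring proves $\Phi_\theta$, and Lemma 6 applies. This establishes $\Pi^2_1$-completeness.

### 6.4 The continuum hypothesis

A real $y$ codes the countable set $S_y=\{(y)_m:m\in\mathbb N\}$, where $(y)_m(n)=y(\langle m,n\rangle)$. Let $\theta$ be the arithmetical formula

$$x_1\notin S_{y_2}\ \wedge\ x_2\notin S_{y_1}.$$

Then (2) says that, whenever a countable set of reals is assigned to each real, there are two reals neither of which belongs to the set assigned to the other. This is Freiling's axiom of symmetry. By an argument going back to Sierpiński, it is equivalent in ZFC to the negation of the continuum hypothesis [2]. So $\Phi_\theta$ is valid if and only if the continuum hypothesis fails. ∎

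**Remark.** Later presentations of CoL allow arbitrary universes [10]. For uniform validity in that setting, add the hypothesis $\forall z\,{?}\,{\sqcup}y\,(z=y)$, where $\sqcup y$ is the choice quantifier over constants. In Section 6.3 the machine makes no moves in this hypothesis, and if the hypothesis holds then the quotient model is countable. In Section 6.2 the environment satisfies it by choosing $n$ in the threads extending $1^n0$. So the lower bound and the dependence on the continuum hypothesis persist.

## 7. What remains open

Consider the propositional logic of branching recurrence with the choice connectives $\sqcap,\sqcup$ added. It is undecidable by Theorem 1. Our results do not determine whether it is recursively enumerable.
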